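\documentclass[oneside,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\ve{\varepsilon}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\DeclareMathOperator\erfc{erfc}

\begin{document}

\title{\bf First order parameter-uniform approximations on a fixed mesh for a singularly perturbed convection-diffusion problem with discontinuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A singularly perturbed parabolic convection-diffusion problem with variable coefficients and a piecewise smooth initial condition is considered. A finite combination of error functions and exponentials is subtracted from the solution, and the remainder is approximated by an upwind scheme on a tensor product mesh. With $N$ intervals in space and $M$ in time, the global pointwise error is shown to be at most $C(N^{-1}+M^{-1})$, uniformly in the perturbation parameter. The bound is sharp for this method. The initial condition and its derivatives may have arbitrary jumps, no compatibility is required at the corners, and the final time is arbitrary, so that interior layers may merge with the boundary layer.
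\end{abstract}

\section{Introduction}

This paper is concerned with the following singularly perturbed problem: Find $u$ such that
\begin{subequations}\label{prob}
\begin{gather}
Lu:=-\ve u_{xx}+a(x,t)u_x+b(x,t)u+u_t=f,\quad (x,t)\in Q:=(0,1)\times(0,T],\\
u(x,0)=\phi(x),\qquad u(p,t)=g_p(t),\quad p=0,1,
\end{gather}
\end{subequations}
where $a>0$, $b\ge0$ and $\phi$ has finitely many jumps. Each jump creates a layer of width $\sqrt{\ve t}$. This layer travels along a characteristic and, for large enough $T$, runs into the boundary layer at $x=1$. A mismatch between $\phi$ and $g_0$ at the origin creates another such layer.

The closest earlier work is that of Gracia and O'Riordan \cite{GO1}. For a single jump at $x=d$, they subtract one error function, straighten the characteristic $x=d(t)$ by a change of variables, and use a Shishkin mesh around it. Their error bound is
\begin{equation}\label{old}
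C\bigl(N^{-1}(\ln N)^2+M^{-1}\ln M\bigr).
\end{equation}
It requires corner compatibility, large $N$, $M\ge C\ln N$, and
\begin{equation}\label{oldhyp}
[\phi'](d)=0,\quad a_x(d,0)=b_x(d,0)=b_{xx}(d,0)=0,\quad 2T\|a_x\|<\frac{1-d(T)}{1-d}.
\end{equation}
The case $[\phi'](d)\ne0$ is left there as an open question. For $a=a(t)$, the same authors \cite{GO2} prove the bound $C(N^{-1}\ln N+|[\phi'](d)|M^{-1/2})$ and handle the merging of layers by refining the time mesh. They also observe numerically that subtracting a second singular function restores almost first order. In \cite{GO3} they study incompatible data at the inflow corner, a jump there being treated for $a=a(t)$. Shishkin considers the Cauchy problem with a jump in \cite{Sh01}, and continuous, piecewise smooth initial data in \cite{Sh05,Sh06}. Error function expansions of interior layers go back to Bobisud \cite{Bob}. Interacting layers are expanded, for constant coefficients, by Amirat and M\"unch \cite{AM}.

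Here we obtain the bound $C(N^{-1}+M^{-1})$ for all $N$ and $M$, with none of the conditions (\ref{oldhyp}) and with no compatibility conditions. As in the papers above, we use Shishkin's additive splitting of singularities \cite{SS}. The difference lies in what is split off. We give the error function the width dictated by $a_x$ along the characteristic, and add three correction terms, together with corner and outflow terms. What remains of the interior layers is so weak that the mesh can ignore them, and no change of variables is needed.

In one respect our hypotheses are stronger than those of \cite{GO1}. We take the data to be $C^\infty$ (piecewise, for $\phi$) rather than in a H\"older class, and we make no attempt to minimise the number of derivatives used. As in \cite{GO1}, the characteristics and certain integrals along them are taken to be known exactly.

In \S\ref{sec:cont} we define the singular functions and state bounds on the remainder. The method is constructed and analysed in \S\ref{sec:num}. In \S\ref{sec:sharp} we show that the error bound is attained, and that (\ref{old}) fails for the method of \cite{GO1} whenever $[\phi'](d)\neq0$. The bounds on the continuous solution are proved in three appendices.

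{\bf Notation:} The letters $C$ and $c$ stand for positive constants that may depend on $T$ and the data, but not on $\ve$ or the mesh. We write $\|\cdot\|$ for the supremum norm and $[\phi](d):=\phi(d^+)-\phi(d^-)$. A smooth function is called {\it tame} if it and each of its derivatives are bounded independently of $\ve$.

\section{Continuous problem}\label{sec:cont}

Let $0<\ve\le1$ and $T>0$, and assume that
\begin{equation}\label{hyp}
a,b,f\in C^\infty(\bar Q),\quad g_0,g_1\in C^\infty[0,T],\quad a>\alpha>0,\quad b\ge0\quad\hbox{on }\bar Q.
\end{equation}
Points $0=d_0<d_1<\dots<d_r<1$ divide $[0,1]$ into subintervals, on each of which $\phi$ is $C^\infty$ up to the end points. By $u$ we mean the unique bounded solution of (\ref{prob}) that takes its data everywhere except possibly at the points $(d_l,0)$ and $(1,0)$. Fix any tame extensions of $a,b,f$ to $\mathbb R^2$ with $a\ge\alpha$. The extension of $b$ may change sign.

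Fix $l\in\{0,\dots,r\}$. We suppress this index where possible. Define
\begin{gather*}
d'(t)=a(d(t),t),\quad d(0)=d_l,\qquad \eta:=x-d(t),\\
(a_1,a_2,b_0,b_1)(t):=(a_x,\tfrac12a_{xx},b,b_x)(d(t),t),\qquad \theta'=1+2a_1\theta,\quad\theta(0)=0,
\end{gather*}
and
\[
H_0:=\tfrac12\erfc\Bigl(\frac{-\eta}{2\sqrt{\ve\theta}}\Bigr),\quad H_n:=\partial_x^nH_0\ \ (n\ge1),\quad H_{-1}:=\eta H_0+2\ve\theta H_1 .
\]
Given numbers $A$ and $B$, let $c_0,\dots,c_3$ solve
\begin{subequations}\label{odes}
\begin{align}
c_0'+b_0c_0&=0,& c_0(0)&=A,\\
c_1'+(b_0+a_1)c_1&=-b_1c_0,& c_1(0)&=B,\\
c_2'+(b_0-a_1)c_2&=2\theta(b_1-a_2)c_0,& c_2(0)&=0,\\
c_3'+(b_0-3a_1)c_3&=-4\theta^2a_2c_0,& c_3(0)&=0.
\end{align}
\end{subequations}
These equations do not involve $\ve$ and are solved by quadratures. For $l\ge1$, put
\begin{equation}\label{Sl}
S_l[A,B]:=c_0H_0+c_1H_{-1}+\ve c_2H_1+\ve^2c_3H_3 .
\end{equation}
For $l=0$, we define $S_0[A,B]$ by adding $-c_0J_0+c_1J_1$ to the right-hand side, where
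\begin{gather*}
J_0:=\tfrac12e^{\lambda(\eta+\lambda\theta)/\ve}\erfc\Bigl(\frac{\eta+2\lambda\theta}{2\sqrt{\ve\theta}}\Bigr),\qquad J_1:=(\eta+2\lambda\theta)J_0-2\ve\theta H_1,\\
\lambda(t):=a(0,0)e^{-\int_0^ta_1}.
\end{gather*}
The amplitudes are $A_l:=[\phi](d_l)$ and $B_l:=[\phi'](d_l)$ for $l\ge1$, and
\[
A_0:=\phi(0)-g_0(0),\qquad B_0:=\frac{g_0'-\ve\phi''+a\phi'+bg_0-f}{a}\Big|_{(0,0)}.
\]
The interior singular function is $S^I:=\sum_{l=0}^rS_l[A_l,B_l]$.

At the outflow boundary, write $\xi:=1-x$, $a_*:=a(1,0)$, $A_*:=g_1(0)-\phi(1)$ and $\sigma(t):=S^I(1,t)-S^I(1,0^+)$. Define
\begin{gather*}
S^B:=A_*K-\sigma(t)e^{-a(1,t)\xi/\ve},\\
K:=\tfrac12\erfc\Bigl(\frac{\xi+a_*t}{2\sqrt{\ve t}}\Bigr)+\tfrac12e^{-a_*\xi/\ve}\erfc\Bigl(\frac{\xi-a_*t}{2\sqrt{\ve t}}\Bigr).
\end{gather*}
Here $K$ is the classical solution of $-\ve K_{xx}+a_*K_x+K_t=0$ with $K(x,0)=0$ and $K(1,t)=1$. The function to be approximated numerically is
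\begin{equation}\label{ydef}
y:=u-S,\qquad S:=S^I+S^B .
\end{equation}
Its data are known: $Ly=f-LS$, $y(p,t)=g_p(t)-S(p,t)$, and $y(x,0)$ is the continuous extension to $[0,1]$ of $\phi(x)-\sum_{d_l<x}(A_l+B_l(x-d_l))$.

Set $\gamma:=\alpha/4$ and, for $\nu>0$,
\[
\cE(x):=e^{-2\gamma(1-x)/\ve},\qquad \rho(t):=t^{-1/2}+\min\{(\ve t)^{-1/2},\ \ve^\nu t^{-1-\nu}\}.
\]
The function $\rho$ is decreasing and $\int_0^T\rho\,dt\le2\sqrt T+2+1/\nu$.

\begin{theorem}\label{thm:dec}
There is a $\nu>0$, independent of $\ve$, for which the following holds. We have $y=v+w$, where $v$ and $w$ are continuous on $\bar Q$ and smooth for $t>0$, $Lv=f-LS^I$, $Lw=-LS^B$, and
\begin{equation}\label{vb}
|v_x|+|v_t|\le C,\qquad |v_{xx}|+\ve|v_{xxx}|\le C\rho(t),\qquad |v_{tt}|\le Ct^{-1},
\end{equation}
\begin{equation}\label{wb}
\begin{gathered}
|w|+|w_t|+\ve|w_x|+\ve^2|w_{xx}|\le C\cE,\\
\ve|w_{xxx}|\le C(\ve^{-2}\cE+\rho(t)),\qquad |w_{tt}|\le C(\ve^{-1}\cE+t^{-1}).
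\end{gathered}
\end{equation}
\end{theorem}
The component $v$ is constructed in Appendix B and the component $w$ in Appendix C.

\section{Numerical method and associated error analysis}\label{sec:num}

Take any mesh $0=x_0<\dots<x_N=1$, $0=t_0<\dots<t_M=T$, with steps $h_i:=x_i-x_{i-1}$ and $k_j:=t_j-t_{j-1}$. Let $D_x^\pm$ and $D_t^-$ be the one-sided difference quotients and $\delta_x^2:=2(D_x^+-D_x^-)/(h_i+h_{i+1})$. Call an interior node $x_i$ {\it fine} if $\max\{h_i,h_{i+1}\}\le\ve$, and {\it coarse} otherwise. Put $\chi_i:=1$ at fine nodes and $\chi_i:=0$ at coarse nodes. The discrete problem is: Find $Y$ such that
\begin{subequations}\label{scheme}
\begin{gather}
L^{N,M}Y:=(-\ve\delta_x^2+aD_x^-+b+D_t^-)Y=f-LS^I-\chi_iLS^B
\end{gather}
at $(x_i,t_j)$ for $0<i<N$, $j\ge1$, and
\begin{equation}
Y=y\quad\hbox{at the remaining nodes}.
\end{equation}
\end{subequations}
The factor $\chi_i$ prevents a source term of width $\ve$ from being spread over a much wider cell. The operator $L^{N,M}$ satisfies the discrete comparison principle. We measure the mesh by
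\[
\Delta_x:=\max_i\int_{x_{i-1}}^{x_i}\bigl(1+\ve^{-1}e^{-\gamma(1-x)/\ve}\bigr)dx,\qquad \Delta_t:=\max_jk_j+\sum_{j=1}^M\frac{k_j^2}{t_j}.
\]
Quantities like $\Delta_x$ are familiar from steady problems \cite{Linss}. The proof below uses the product barrier of Kellogg and Tsan \cite{KT}. It also sums truncation errors over the time levels, a device used in \cite{GO2} and credited there to Zhemukhov.

\begin{theorem}\label{thm:nodal}
On every mesh, $|(Y-y)(x_i,t_j)|\le C(\Delta_x+\Delta_t)$.
\end{theorem}

\begin{proof}
Let $\Phi_i:=\prod_{n=i+1}^N(1+\gamma h_n/\ve)^{-1}$, so that $\cE(x_i)^{1/2}\le\Phi_i\le1$. We have $D_x^-\Phi_i=\gamma\Phi_i/(\ve+\gamma h_i)$ and $\ve\delta_x^2\Phi_i\le2\gamma D_x^-\Phi_i$. Hence
\begin{equation}\label{Phi}
L^{N,M}\Phi_i\ge\frac{c\,\Phi_i}{\ve+h_i}.
\end{equation}
The definition of $\Delta_x$ gives $h_i\le\Delta_x$ and
\begin{equation}\label{cell}
\ve^{-1}\int_{x_{i-1}}^{x_i}\cE\,dx\le\Delta_x\Phi_i .
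\end{equation}
The truncation error is $L^{N,M}(y-Y)=(L^{N,M}-L)v+(L^{N,M}-\chi_iL)w$. We claim that
\begin{equation}\label{trunc}
|L^{N,M}(y-Y)|\le C(\Delta_x+\Delta_t)\frac{\Phi_i}{\ve+h_i}+Cq_j,\qquad q_j:=\Delta_x\rho(t_j)+\frac{k_j}{t_j}.
\end{equation}
For $z=v$ or $z=w$, Taylor's formula bounds $|(L^{N,M}-L)z(x_i,t_j)|$ by
\begin{equation}\label{taylor}
C\int_{x_{i-1}}^{x_{i+1}}(\ve|z_{xxx}|+|z_{xx}|)(x,t_j)\,dx+\frac1{k_j}\int_{t_{j-1}}^{t_j}(t-t_{j-1})|z_{tt}(x_i,t)|\,dt .
\end{equation}
This is valid for $j=1$ too, because $z_t$ is bounded. Since $(t-t_{j-1})/t\le k_j/t_j$, the bounds (\ref{vb}) show that $v$ contributes at most $Cq_j$.

Consider $w$ at a fine node. There $\Phi_{i+1}\le C\Phi_i$ and $\ve^{-1}\le2/(\ve+h_i)$. By (\ref{wb}) and (\ref{cell}), the expression (\ref{taylor}) is at most $C\ve^{-1}(\Delta_x+k_j)\Phi_i+Cq_j$, as required.

At a coarse node we must bound $L^{N,M}w$ itself. If $h_n>\ve$, then integration over $(x_n-\ve,x_n)$ gives $\cE(x_n)^{1/2}\le C\Delta_x$. This applies with $n=i$ or $n=i+1$, and $\cE$ is increasing, so $\cE(x_i)\le C\Delta_x\Phi_i$. By (\ref{wb}),
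\[
|D_t^-w|+|bw|+(\ve+h_i)|D_x^-w|\le C\cE(x_i)\le C\Delta_x\Phi_i .
\]
Moreover,
\[
\ve|D_x^+w|\le\frac C{h_{i+1}}\int_{x_i}^{x_{i+1}}\cE\,dx\le C\Delta_x\Phi_i .
\]
Indeed, if $h_{i+1}\le\ve$ the middle term is at most $C\cE(x_i)$. Otherwise (\ref{cell}) bounds it by $C\Delta_x\ve h_{i+1}^{-1}\Phi_{i+1}$, and $\Phi_{i+1}=(1+\gamma h_{i+1}/\ve)\Phi_i$. Since $h_i+h_{i+1}\ge(\ve+h_i)/2$ at a coarse node, we get $|L^{N,M}w|\le C\Delta_x\Phi_i/(\ve+h_i)$. This proves (\ref{trunc}).

By (\ref{Phi}), (\ref{trunc}) and the comparison principle,
\[
|(Y-y)(x_i,t_j)|\le C(\Delta_x+\Delta_t)\Phi_i+C\sum_{n=1}^jk_nq_n .
\]
As $\rho$ is decreasing, the sum is at most $\Delta_x\int_0^T\rho\,dt+\Delta_t$.
\end{proof}

We now choose a Bakhvalov mesh \cite{Bakh,Linss} in space and a graded mesh in time:
\begin{equation}\label{mesh}
\int_0^{x_i}\bigl(1+\ve^{-1}\cE^{1/2}\bigr)dx=\frac iN\int_0^1\bigl(1+\ve^{-1}\cE^{1/2}\bigr)dx,\qquad t_j=T\Bigl(\frac jM\Bigr)^2 .
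\end{equation}
This mesh takes no account of the interior layers. The following theorem is our main result.

\begin{theorem}\label{thm:main}
Assume (\ref{hyp}) and let $\phi$ be piecewise smooth. Let $\bar Y$ be the bilinear interpolant of the solution of (\ref{scheme}) on the mesh (\ref{mesh}). Then, for all $0<\ve\le1$, $N\ge2$ and $M\ge1$,
\[
\|u-(S+\bar Y)\|_Q=\|y-\bar Y\|_{\bar Q}\le C(N^{-1}+M^{-1}).
\]
On an arbitrary mesh, the same holds with the bound $C(\Delta_x+\Delta_t)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:dec} gives $|y_t|\le C$ and $|y_x|\le C(1+\ve^{-1}\cE)$. So the oscillation of $y$ on any mesh rectangle, and hence its interpolation error, is at most $C(\Delta_x+\Delta_t)$. Together with Theorem \ref{thm:nodal}, this proves the last assertion. On the mesh (\ref{mesh}) we have $\Delta_x\le(1+1/\gamma)/N$. Also $k_j\le2Tj/M^2$, so $k_j^2/t_j\le4T/M^2$ and $\Delta_t\le6T/M$.
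\end{proof}

\begin{remark}
On a Shishkin mesh with transition point $1-\min\{1/2,\ve\ln N/\gamma\}$ and $M\ge2$ uniform time steps, Theorem \ref{thm:main} gives the bound $C(N^{-1}\ln N+M^{-1}\ln M)$.
\end{remark}

\section{Sharpness of the error bounds}\label{sec:sharp}

The two examples below are analytical. We report no numerical experiments.

\begin{example}\rm
The bound in Theorem \ref{thm:main} is attained. Take $\ve=a=1$, $b=0$, $r=1$, let $H_0$ be the function associated with $d_1$, and choose the data so that
\[
u=H_0-(H_0(1,t)-1)e^{x-1}+x^2+t^2 .
\]
Then $A_1=1$, all other amplitudes vanish, and $y=x^2+t^2$. Every node is fine, and $L^{N,M}(Y-y)=h_i+k_j$. On the mesh (\ref{mesh}) we have $h_i\ge1/(2N)$ and $k_j\ge t_j/M$. Since $L^{N,M}(t^2x(1-x))\le Ct_j$, the comparison principle gives
\[
(Y-y)(x_i,t_j)\ge c(N^{-1}+M^{-1})\,t_j^2x_i(1-x_i).
\]
At $i=\lfloor N/2\rfloor$, $j=M$, the error is at least $c(N^{-1}+M^{-1})$.
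\end{example}

\begin{example}\rm
The hypothesis $[\phi'](d)=0$ cannot be removed from (\ref{old}) without changing the method, in line with the order reduction reported in \cite{GO2,Sh06}. Fix $\ve$, and let $r=1$ and $B_1\neq0$. Along the characteristic, the remainder approximated in \cite{GO1} is $u(d(t),t)-c_0(t)/2$. For fixed $\ve$, the functions $y$, $S_0$ and $S^B$ are Lipschitz near $(d_1,0)$. By (\ref{Sl}), this remainder therefore equals
\[
\phi(d_1^-)+B_1\sqrt{\ve t/\pi}+O(t).
\]
The approximation of \cite{GO1} is affine in $t$ along this curve for $0\le t\le k:=T/M$. Any affine function differs from $\sqrt t$ by at least $\sqrt k/8$ at one of the points $0,k/4,k$. Hence the global error of that method is at least $\frac18|B_1|\sqrt{\ve T/(\pi M)}-O(M^{-1})$, for every $N$.
\end{example}

\section{Appendix A: Properties of the singular functions}

Fix $l$ and amplitudes with $|A|+|B|\le C$, and write $S_l=S_l[A,B]$. We work on $\Omega:=[0,\infty)\times(0,T]$. Let $\cD:=\partial_t+d'(t)\partial_x$, which is the time derivative at fixed $\eta$. For a positive function $\mu(t)$, write $F\in\cG(\mu)$ if $F$ is smooth on $\Omega$ and, for all $i,j\ge0$,
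\begin{equation}\label{G}
|\partial_x^i\cD^jF|\le C\mu(t)(\ve t)^{-i/2}t^{-j}e^{-c\eta^2/(\ve t)} .
\end{equation}
The constants may depend on $i$ and $j$. Write $F\in\cG'(\mu)$ if smoothness and (\ref{G}) are required only for $\eta\neq0$.

Both classes are preserved under multiplication by tame functions. Multiplication by $t$, multiplication by $\eta$ and the operator $\partial_x$ change $\mu$ into $t\mu$, $\mu\sqrt{\ve t}$ and $\mu/\sqrt{\ve t}$, respectively.

The function $\theta/t$ is smooth and positive on $[0,T]$, and $c_0,c_1,c_2/t^2,c_3/t^3$ are tame. Hence $H_n\in\cG((\ve t)^{-n/2})$ for $n\ge1$, and
\begin{equation}\label{Hcl}
H_0-\mathbf 1_{\eta>0}\in\cG'(1),\qquad H_{-1}-\eta\mathbf 1_{\eta>0}\in\cG'(\sqrt{\ve t}).
\end{equation}
The right-hand side of (\ref{Sl}) equals $PH_0+\Gamma$, where
\[
P:=c_0+c_1\eta,\qquad \Gamma:=\ve(2\theta c_1+c_2)H_1+\ve^2c_3H_3\in\cG(\sqrt{\ve t}).
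\]

Regard the Gaussian $H_1$ as a function of $(\eta,t)$ and put
\[
I[k]:=\int_0^\infty H_1(\eta+s,t)k(s,t)\,ds .
\]
Completing the square gives $J_0=I[e^{-\lambda s/\ve}]$ and $J_1=-I[se^{-\lambda s/\ve}]$.

\begin{lemma}\label{lem:conv}
Let $l=0$. If $|\partial_t^jk|\le Ce^{-cs/\ve}$ for each $j\geq 0$, then $I[k]\in\cG(\min\{1,\sqrt{\ve/t}\})$. In particular, $J_0\in\cG(\sqrt{\ve/t})\cap\cG(1)$ and $J_1\in\cG(\ve)$.
\end{lemma}

\begin{proof}
With $\Xi:=(\eta+s)^2/(\ve t)+s/\ve$, we have
\[
|\partial_x^i\cD^jI[k]|\le C(\ve t)^{-i/2}t^{-j}\int_0^\infty(\ve t)^{-1/2}e^{-c\Xi}ds .
\]
On $\Omega$ we have $\eta\ge-\|a\|t$. So either $|\eta+s|\ge|\eta|/2$, or $\eta<0$ and $s\ge|\eta|/2\ge\eta^2/(2\|a\|t)$. In both cases $\Xi\ge c\eta^2/(\ve t)$. Half of the exponent thus yields the Gaussian factor in (\ref{G}). The other half gives an integral bounded by $C\min\{1,\sqrt{\ve/t}\}$.
\end{proof}

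By Taylor's formula, $L=L_0+b_0+L_1+L_2$, where
\[
L_0:=\cD-\ve\partial_x^2+a_1\eta\partial_x,\quad L_1:=a_2\eta^2\partial_x+b_1\eta,\quad L_2:=\tilde a\eta^3\partial_x+\tilde b\eta^2,
\]
and $\tilde a,\tilde b$ are tame. The operator $L_1+L_2$ maps $\cG(\mu)$ into $\cG(\mu\sqrt{\ve t})$.

\begin{lemma}\label{lem:res}
We have $L_0H_0=0$ and $LS_l-(LP)H_0\in\cG(\ve)$.
\end{lemma}

\begin{proof}
For $n\ge-1$,
\[
\partial_xH_n=H_{n+1},\quad \cD H_n=\ve\theta'H_{n+2},\quad \eta H_{n+1}=-2\ve\theta H_{n+2}-nH_n .
\]
With the equation for $\theta$, these identities give $L_0H_n=-na_1H_n$ and
\[
L_1H_0=a_2(4\ve^2\theta^2H_3+2\ve\theta H_1)+b_1(H_{-1}-2\ve\theta H_1).
\]
So (\ref{odes}) says precisely that $(L_0+b_0)(PH_0+\Gamma)+c_0L_1H_0=0$. Its first two equations also give $(L_0+b_0)P+L_1c_0=0$, that is, $LP=L_1(c_1\eta)+L_2P$. Therefore
\begin{align*}
L(PH_0+\Gamma)&=L_1(c_1\eta H_0+\Gamma)+L_2(PH_0+\Gamma)\\
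&=(LP)H_0+(a_2c_1+\tilde aP)\eta^3H_1+(L_1+L_2)\Gamma .
\end{align*}
The last two terms lie in $\cG(\ve t)\subset\cG(\ve)$. This settles the case $l\ge1$.

Let $l=0$. We have $\partial_xJ_0=\lambda J_0/\ve-H_1$ and $\cD J_0=\ve\theta'\partial_x^2J_0-a_1\lambda J_1/\ve$. The first relation and $\eta H_1=-2\ve\theta H_2$ give $2\ve\theta\partial_x^2J_0+\eta\partial_xJ_0=\lambda J_1/\ve$. Hence $L_0J_0=0$.

This holds for every value of $\lambda(0)$. Differentiating with respect to $\lambda(0)$ gives $L_0(\lambda J_1)=0$, that is, $L_0J_1=a_1J_1$. Thus
\[
L(-c_0J_0+c_1J_1)=-b_1c_0J_1+(L_1+L_2)(-c_0J_0+c_1J_1),
\]
which lies in $\cG(\ve)$ by Lemma \ref{lem:conv}.
\end{proof}

\section{Appendix B: Decomposition of the solution and bounds on the regular component}

We use the local Schauder estimates \cite[Ch.~IV, Theorem 10.1]{LSU} in the following form. Let $z_t-z_{xx}+\beta_1z_x+\beta_0z=F$ in $(-1,1)\times(-1,0]$, or in the part of this cylinder on one side of a line $x=\mathrm{const}$, on which $z=h$. Then each derivative of $z$ at the origin is bounded by $C(\|z\|+\|F\|_{C^n}+\|h\|_{C^n})$. Here $n$ depends only on the order of the derivative, and $C$ only on that order and the $C^n$ norms of $\beta_0,\beta_1$.

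We apply this to $\tau L$ after scaling time by $\tau$ and space by $\ell:=\sqrt{\ve\tau}$, on one of two cylinders. Both have $t_0-\tau<t\le t_0$.
\begin{itemize}
\item The {\it fixed cylinder} is $|x-x_0|<\ell$. Here $\beta_1=a\tau/\ell$, and the scaled coefficients are tame if $\tau\le C\ve$.
\item The {\it moving cylinder} is $|\eta-\eta_0|<\ell$. Here $\beta_1=(a-d')\tau/\ell$. Since $\cD^j(a-d')=O(|\eta|)$ for all $j\geq0$, the scaled coefficients are tame if $\tau\le T$ and $|\eta_0|\tau/\ell\le C$.
\end{itemize}

\begin{lemma}\label{lem:tame}
(a) If $\psi$ is tame on $\mathbb R$, then the bounded solution of $LU=0$ on $\mathbb R\times(0,T]$, $U(\cdot,0)=\psi$, is tame.

(b) There is a tame function $V$ on $\bar\Omega$ with $LV=f$ and $V(0,t)=g_0(t)$.
\end{lemma}

\begin{proof}
(a) The derivative $\partial_x^iU$ satisfies an equation with operator $L+ia_x$, whose right-hand side involves only lower $x$-derivatives. The maximum principle bounds these derivatives inductively. The differential equation then bounds the time derivatives.

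(b) Extend $g_0$ smoothly to negative times, and cut off $f$ and $g_0$ so that they vanish for $t\le-1$ and are unchanged for $t\ge0$. Let $V$ be the bounded solution on $x>0$ that vanishes for $t\le-1$. Define $V_0,V_1,\dots$, also vanishing for $t\le-1$, by
\begin{align*}
(\partial_t+a\partial_x+b)V_0&=f,& V_0(0,t)&=g_0(t),\\
(\partial_t+a\partial_x+b)V_i&=\partial_x^2V_{i-1},& V_i(0,t)&=0 .
\end{align*}
They are tame, by integration along characteristics, since $a\ge\alpha$. Write $V=\sum_{i<n}\ve^iV_i+\ve^n\tilde V$. Then $L\tilde V=\partial_x^2V_{n-1}$ with zero data, so $|\tilde V|\le C$. On fixed cylinders with $\tau=\ve$, the local estimate bounds the derivatives of $\tilde V$ of order $n$ by $C\ve^{-n}$. As $n$ is arbitrary, $V$ is tame.
\end{proof}

Put $m=m(t):=\min\{t,\ve\}$ and
\[
\omega(t):=t\quad(t\le\ve),\qquad \omega(t):=\ve\bigl((\ve/t)^\nu+\sqrt t\,\bigr)\quad(t>\ve).
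\]
Note that $c\ve t\le\omega\le Cm$. For $t>\ve$, the weight $\omega/(\ve t)$ equals $\rho(t)$. The decay that the next lemma provides through the exponent $\nu$ is what keeps logarithms out of the error bound.

\begin{lemma}\label{lem:gauss}
Let $F\in\cG(\ve)$ and suppose that, for each $j\ge0$,
\begin{equation}\label{hb}
|h^{(j)}(t)|\le Ct^{1-j}e^{-cd(t)^2/(\ve t)} .
\end{equation}
Then the bounded solution of $Lz=F$ on $\Omega$, $z(0,t)=h(t)$, $z(x,0)=0$, lies in $\cG(\omega)$ for all sufficiently small $\nu>0$, independently of $\ve$.
\end{lemma}

\begin{proof}
Let $\kappa(t):=\kappa_0te^{2\|a_x\|t}$ with $\kappa_0\ge4$, and $E:=\exp(\|b\|t-\eta^2/(\ve\kappa))$. Since $|a-d'|\le\|a_x\||\eta|$,
\[
LE\ge\Bigl(\frac2\kappa+\bigl(\kappa'-4-2\|a_x\|\kappa\bigr)\frac{\eta^2}{\ve\kappa^2}\Bigr)E\ge\frac\nu tE
\]
whenever $0<\nu\le2e^{-2\|a_x\|T}/\kappa_0$. Hence $L(tE)\ge E$ and $L(t^{-\nu}E)\ge0$. For large enough $\kappa_0$, using $d(t)\ge\alpha t$, we have
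\[
|F|\le C\ve E,\qquad |h|\le C\min\{t,\ve^{1+\nu}t^{-\nu}\}E(0,t).
\]
So both $CtE$ and $C(\ve t+\ve^{1+\nu}t^{-\nu})E$ are majorants of $|z|$. This gives $|z|\le C\omega E$.

To bound the derivatives at $(x_0,t_0)$, put $\eta_0:=x_0-d(t_0)$, $\zeta:=\eta_0/\sqrt{\ve t_0}$ and $\tau:=c_*t_0/(1+\zeta^2)$, with a small constant $c_*\le1/2$. There are two cases.

If $t_0\le\ve$, then $\tau\le\ve$. If $x_0\le\alpha t_0/2$, then $\zeta^2\ge\alpha^2t_0/(4\ve)$ and again $\tau\le C\ve$. In either event we use the fixed cylinder. On it, $\tau\cD$ and $\tau\partial_t$ differ by a tame multiple of $\ell\partial_x$.

Otherwise $t_0>\ve$ and $x_0>\alpha t_0/2$. Then $\ell+\|a\|\tau<\alpha t_0/2$ for small $c_*$, so the moving cylinder lies in $x>0$. We may use it, since $|\eta_0|\tau/\ell=|\zeta|\sqrt{\tau t_0}\le T$.

In both cases $t_0/2\le t\le t_0$ and $|\eta-\eta_0|\le C\sqrt{\ve t_0}$ on the cylinder. Therefore $z$, and the scaled derivatives of $\tau F$ and $h$, are bounded there by $C\omega(t_0)e^{-c\zeta^2}$. The local estimate gives
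\[
|\partial_x^i\cD^jz(x_0,t_0)|\le C\ell^{-i}\tau^{-j}\omega(t_0)e^{-c\zeta^2}.
\]
The powers of $1+\zeta^2$ in $\ell^{-i}\tau^{-j}$ are absorbed by reducing $c$.
\end{proof}

\noindent{\bf Construction of $v$.}
Let $\phi_l\in C_c^\infty(\mathbb R)$ extend the piece of $\phi$ that begins at $d_l$. Put $\psi_l:=\phi_l-\phi_{l-1}$ for $l\ge1$. Let $\psi_0$ be a tame extension of $\phi_0-V(\cdot,0)$ from $[0,\infty)$ to $\mathbb R$. One exists because Seeley's extension operator \cite{Seeley} is bounded in every $C^n$ norm. Then
\begin{equation}\label{phisum}
\phi=V(\cdot,0)+\sum_{l=0}^r\psi_l\mathbf 1_{x>d_l}\quad\hbox{on }(0,1)\setminus\{d_1,\dots,d_r\}.
\end{equation}
Define $\tilde S_l:=S_l[\psi_l(d_l),\psi_l'(d_l)]$. For $l\ge1$ this is $S_l[A_l,B_l]$. For $l=0$, we have $\psi_0(0)=A_0$, and the equation $LV=f$ at the origin gives
\[
\psi_0'(0)=B_0+\ve\beta,\qquad \beta:=\frac{\phi''(0)-V_{xx}(0,0)}{a(0,0)},\qquad|\beta|\le C.
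\]

Fix $l$, and let $c_i$, $P$ and $\Gamma$ be those of $\tilde S_l$. Let $U$ be the function of Lemma \ref{lem:tame}(a) with $\psi=\psi_l$, and put
\[
R:=U-P,\qquad Z_l:=\tilde S_l+RH_0 .
\]
The function $Z_l$ is bounded, because it equals $UH_0+\Gamma$, plus the $J$ terms if $l=0$. Its initial value is $\psi_l\mathbf 1_{x>d_l}$.

\smallskip
{\it Step 1: $LZ_l\in\cG(\ve)$.} Let $e_0(t)$ and $e_1(t)$ be the values of $R$ and $R_x$ on $\eta=0$. They vanish at $t=0$. Evaluating $LU=0$ and its $x$-derivative on $\eta=0$, and subtracting (\ref{odes}), we get
\[
e_0'+b_0e_0=\ve U_{xx},\qquad e_1'+(b_0+a_1)e_1=\ve U_{xxx}-b_1e_0 .
\]
Hence $R=\ve t(R_0+R_1\eta)+\eta^2R_2$ with $R_0,R_1,R_2$ tame. So multiplication by $R$ changes $\mu$ into $\ve t\mu$, and multiplication by $R_x$ changes it into $\mu\sqrt{\ve t}$. Since $LR=-LP$ and $L_0H_0=0$,
\[
L(RH_0)+(LP)H_0=R(a_2\eta^2+\tilde a\eta^3)H_1-2\ve R_xH_1\in\cG(\ve).
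\]
Adding the residual in Lemma \ref{lem:res} proves the claim.

\smallskip
{\it Step 2: $Z_l(0,t)$ satisfies (\ref{hb}).} The trace on $x=0$ of any function that obeys (\ref{G}) with $\mu=t$ for $\eta<0$ satisfies (\ref{hb}). To see this, write $\partial_t=\cD-d'\partial_x$ and note that powers of $t/\sqrt{\ve t}\le d(t)/(\alpha\sqrt{\ve t})$ are absorbed by the exponential.

For $l\ge1$, the function $Z_l$ obeys (\ref{G}) with $\mu=1$ for $\eta<0$. At $x=0$ we have $|\eta|\ge d_l>0$, so the exponential supplies the missing factor $t$.

For $l=0$, the terms $\ve c_2H_1$, $\ve^2c_3H_3$ and $RH_0$ obey (\ref{G}) with $\mu=t$ for $\eta<0$. It remains to consider $H_0-J_0$ and $H_{-1}+J_1$. Put $\lambda_*:=d(t)/\theta(t)$, which is smooth and positive on $[0,T]$, with $\lambda_*(0)=\lambda(0)$. For $n=0,1$ we have $H_{-n}=\int_0^\infty H_1(\eta-s,t)s^nds$. At $x=0$, $H_1(\eta-s,t)=H_1(\eta+s,t)e^{-\lambda_*s/\ve}$. Hence, at $x=0$,
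\[
H_0-J_0=I[k_0],\quad H_{-1}+J_1=I[k_1],\qquad k_n:=s^n\bigl(e^{-\lambda_*s/\ve}-e^{-\lambda s/\ve}\bigr).
\]
As $(\lambda-\lambda_*)/t$ is smooth, $k_n/t$ satisfies the hypothesis of Lemma \ref{lem:conv}. So $I[k_n]\in\cG(t)$.

\smallskip
{\it Step 3: definition of $v$.} By Lemma \ref{lem:gauss}, there are $z_l\in\cG(\omega)$ with $Lz_l=-LZ_l$, $z_l(0,t)=-Z_l(0,t)$ and $z_l(x,0)=0$. Fix one $\nu$ that serves for all $l$, and set
\begin{equation}\label{vdef}
v:=V+\sum_l(Z_l+z_l)-S^I=V+\sum_l(RH_0+z_l)+\ve\beta\,S_0[0,1].
\end{equation}
Then $L(v+S^I)=f$ and $(v+S^I)(0,t)=g_0(t)$. By (\ref{phisum}), the initial value of $v+S^I$ is $\phi$.

\smallskip
{\it Step 4: bounds on $v$.} We claim that each term on the right of (\ref{vdef}) is, on each of the regions into which its curve $\eta=0$ and the line $t=\ve$ cut $Q$, the sum of a tame function and a function $q$ with
\begin{equation}\label{qb}
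|\partial_x^i\cD^jq|\le C\omega(t)(\ve t)^{-i/2}t^{-j},\qquad i,j\ge0 .
\end{equation}
This is clear for $V$ and $z_l$. It holds for $RH_0$ because $R(H_0-\mathbf 1_{\eta>0})\in\cG'(\ve t)$.

The last term of (\ref{vdef}) is a tame multiple of $\ve(H_{-1}+J_1)$. For $t>\ve$, use (\ref{Hcl}), $J_1\in\cG(\ve)$ and $\ve^2\le\ve\sqrt{\ve t}\le\omega$. For $t\le\ve$, use
\[
H_{-1}+J_1-\eta=I\bigl[s(1-e^{-\lambda s/\ve})\bigr].
\]
This kernel and its $t$-derivatives are bounded by $Cs^2/\ve$. Moreover $s\le|\eta+s|+\|a\|t\le|\eta+s|+C\sqrt{\ve t}$. So the integral satisfies (\ref{qb}) with $\omega=t$, and the claim follows.

Now use $\partial_t=\cD-d'\partial_x$, $m\le\sqrt{\ve t}$ and $\omega\le Cm$ in (\ref{qb}). We obtain
\begin{gather*}
|q_x|\le C,\qquad |\partial_t^jq|\le Cm^{1-j}\ \ (j\ge1),\qquad |q_{tt}|\le C\omega\Bigl(\frac1{t^2}+\frac1{\ve t}\Bigr)\le\frac Ct,\\
|q_{xx}|+\ve|q_{xxx}|\le C\Bigl(1+\sqrt{\frac\ve t}\Bigr)\frac\omega{\ve t}\le C\rho(t).
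\end{gather*}
Since $v$ is smooth for $t>0$, the resulting bounds on $v$ hold on the dividing curves as well. This proves (\ref{vb}), so $v$ extends continuously to $\bar Q$. It also proves that
\begin{equation}\label{vtrace}
|\partial_t^jv(1,t)|\le Cm^{1-j},\qquad j\ge1 .
\end{equation}

\section{Appendix C: Bounds on the boundary layer function}

Write $F\in\cB(\mu)$ if, on $[0,1]\times(0,T]$ and for all $i,j\ge0$,
\[
|\partial_x^i\partial_t^jF|\le C\mu(t)(\ve m)^{-i/2}m^{-j}\cE(x).
\]

\begin{lemma}\label{lem:SB}
We have $LS^B\in\cB(t/m)$ and $\partial_tLS^B\in\cB(1/m)$. Moreover, $S^B(0,0^+)=0$ and $|\partial_t^jS^B(0,t)|\le C\cE(0)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
By Appendix A, $S_l-P\mathbf 1_{\eta>0}\in\cG'(1)$. Up to some time $t_*>0$, independent of $\ve$, all the characteristics stay at a fixed distance from $x=1$, and the derivatives of $\sigma$ are bounded. For $t\ge t_*$, each derivative costs at most $C\ve^{-1/2}$. Thus
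\begin{equation}\label{sig}
\sigma(0)=0,\qquad|\sigma^{(j)}(t)|\le C(1+t\ve^{-j/2}),\quad j\ge0 .
\end{equation}
Let $W:=e^{-a(1,t)\xi/\ve}$. Then
\[
LW=\Bigl(\frac{a-a(1,t)}\ve\,a(1,t)-a_t(1,t)\frac\xi\ve+b\Bigr)W .
\]
So the derivatives $\partial_x^i\partial_t^j$ of both $W$ and $LW$ are bounded by $C\ve^{-i}e^{-3\gamma\xi/\ve}$. Since $L(\sigma W)=\sigma'W+\sigma LW$ and $t/m=\max\{1,t/\ve\}$, the bounds (\ref{sig}) give the first two assertions for $\sigma W$.

Next, $LK=(a-a_*)K_x+bK$, where $a-a_*$ is a combination of $\xi$ and $t$ with tame coefficients. For $t\le\ve$, the arguments of the error functions in $K$ are $\xi/(2\sqrt{\ve t})+O(1)$. Hence
\begin{equation}\label{K1}
|\partial_x^i\partial_t^jK|\le C(\ve t)^{-i/2}t^{-j}e^{-c\xi^2/(\ve t)},\qquad t\le\ve .
\end{equation}
As $t\le\sqrt{\ve t}$, the function $LK$ obeys the same bounds, with a smaller $c$. Also $e^{-c\xi^2/(\ve t)}\le e^{-c\xi^2/\ve^2}\le C\cE$. This gives both assertions for $t\le\ve$.

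For $t\ge\ve$, write $K=e^{-a_*\xi/\ve}-\tilde K$, where
\[
\tilde K=\int_t^\infty K_t(x,s)\,ds,\qquad K_t=\frac{\xi}{2\sqrt{\pi\ve}\,t^{3/2}}e^{-(\xi+a_*t)^2/(4\ve t)} .
\]
The quantity $(\xi+a_*t)^2/(4t)$ is at least $\alpha\xi$ and at least $\alpha^2t/4$, hence at least $\frac78\alpha\xi+\frac1{32}\alpha^2t$. Since $K$ is a function of $\xi/\ve$ and $t/\ve$ alone, it follows that
\begin{equation}\label{K2}
|\partial_x^i\partial_t^j\tilde K|\le C\ve^{-i-j}e^{-3\gamma\xi/\ve-ct/\ve},\qquad t\ge\ve .
\end{equation}
So, for $t\ge\ve$, the contribution of $\tilde K$ to $LK$ obeys the bounds of $\cB(1)$. The remaining contribution is $((a-a_*)a_*/\ve+b)e^{-a_*\xi/\ve}$. It obeys the bounds of $\cB(t/\ve)$, and its time derivative obeys those of $\cB(1/\ve)$. This proves the first two assertions.

Finally, put $\xi=1$ in (\ref{K1}), (\ref{K2}) and the bounds on $W$. The spare exponential factors absorb all powers of $1/t$ and $1/\ve$, which gives the assertions at $x=0$.
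\end{proof}

Define $w$ by $Lw=-LS^B$ in $Q$, $w(x,0)=0$ and $w(p,t)=h_p(t)$, where
\[
h_0:=-S^B(0,t),\qquad h_1:=g_1(t)-v(1,t)-S^I(1,0^+)-A_* .
\]
Since $v(1,0)+S^I(1,0^+)=\phi(1)$, Lemma \ref{lem:SB} and (\ref{vtrace}) give
\begin{equation}\label{hp}
h_p(0)=0,\qquad|h_p^{(j)}(t)|\le Cm^{1-j}\cE(p),\quad j\ge1 .
\end{equation}
Thus $w$ is continuous on $\bar Q$. The function $S+v+w$ is bounded and solves (\ref{prob}), so $y=v+w$.

On $\bar Q$ we have $b\ge0$. Hence $L\cE\ge4\gamma^2\cE/\ve$ and $L(t\cE)\ge c(t/m)\cE$. By Lemma \ref{lem:SB}, (\ref{hp}) and the comparison principle, $|w|\le Ct\cE$.

Apply the local estimate on fixed cylinders with $\tau=m(t_0)/4$. Such a cylinder meets at most one lateral boundary, and $t$, $m$ and $\cE$ vary on it by bounded factors. We obtain $w\in\cB(t)$. This contains all the bounds in (\ref{wb}) on $w$ and its space derivatives, since $(\ve t)^{-1/2}\le\rho(t)$ for $t\le\ve$. It also gives $|w_t|\le C\cE$ for $t\le\ve$.

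Differentiating the equation for $w$, we find that
\[
Lw_t=-\partial_tLS^B-a_tw_x-b_tw\in\cB(1/m).
\]
For $t\ge\ve$, the right-hand side is at most $C\cE/\ve$ in modulus. Comparison with $C\cE$, starting from $t=\ve$ and using (\ref{hp}), shows that $|w_t|\le C\cE$ for all $t$. A second application of the local estimate, on the same cylinders, gives $w_t\in\cB(1)$. In particular,
\[
|w_{tt}|\le C\cE/m\le C(\ve^{-1}\cE+t^{-1}).
\]
This completes the proof of Theorem \ref{thm:dec}. \qed

\end{document}
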